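\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{{\bf Resultants, Quadrics and the Poles of Hypergeometric Functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cattani, Dickenstein and Sturmfels conjectured that a discriminant which
divides the denominator of a rational $A$-hypergeometric function is a
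resultant. We prove this in every dimension and codimension under a
hypothesis on Hessians: the cuspidal form of $A$ has no linear factor,
and corank two does not occur along a divisor. When the cuspidal form is
irreducible, we show that a hypergeometric function of some complex
degree has a pole on the discriminant exactly when $A$ is the edge
configuration of a graph. The two answers correspond to the two plane
curves along which a stationary phase expansion can terminate, the line
and the conic. The classification without a hypothesis on Hessians is
not obtained here.
\end{abstract}

\section{Introduction}

When can a hypergeometric function have a pole along its discriminant?
When can such a function be rational? We study these questions for the
systems of Gel'fand, Kapranov and Zelevinsky.

Let $A$ be an integer $d\times s$-matrix of rank $d\ge2$ with distinct
columns $a_j$, whose row span $W\subset\C^s$ contains
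$\one=(1,\dots,1)$. A function of $x\in\C^s$ is
{\it $A$-hypergeometric} of degree $\beta\in\C^d$ if it is killed by
\begin{equation}\label{system}
\partial^p-\partial^q\quad(p,q\in\N^s,\ Ap=Aq)
\qquad\hbox{and}\qquad
\sum_j a_{ij}x_j\partial_j-\beta_i .
\end{equation}
We assume that the dual of the toric variety $X_A$ is a hypersurface.
Its equation is the discriminant $D_A$ \cite{gkz}. Following \cite{cds},
$A$ is {\it gkz-rational} if $D_A$ divides the denominator of a rational
solution of (\ref{system}). We also use a local version of this notion.
Call $A$ {\it gkz-polar} if, for some $\beta$, there is a solution which
is meromorphic near a general point of $\{D_A=0\}$ and whose polar set
there is that hypersurface.

The {\it Cayley configuration} of $A_0,\dots,A_r\subset\Z^r$ is
$\bigcup_i\{e_i\}\times A_i\subset\Z^{r+1}\times\Z^r$. It is
{\it essential} if $\dim\sum_{i\in I}A_i\ge|I|$ for all proper subsets
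$I$ of $\{0,\dots,r\}$. In that case $D_A$ is a sparse resultant and $A$
is gkz-rational \cite[Theorem~1.5]{cds}.

\begin{conjecture}[{\cite[Conjecture 1.3]{cds}}]\label{conj}
Every gkz-rational configuration is affinely isomorphic to an essential
Cayley configuration.
\end{conjecture}

This was proved in \cite{cds} for circuits and for $d\le4$. Codimension
two was treated by Cattani and Dickenstein \cite{cd} and by Cattani,
Dickenstein and Rodriguez Villegas \cite{cdr}. There are related Cayley
theorems for lattice polytopes of small degree, due to Hofscheier and
Kurylenko \cite{hk} and, for Gorenstein polytopes, to Knupfer and Nill
\cite{kn}.

Our approach goes through Hessians. Put $n=d-1$ and $K=\ker A$. Vectors
in $\C^s$ are multiplied coordinatewise. Each $\lambda\in K$ defines a
symmetric form
\begin{equation}\label{hess}
h_\lambda(\xi,\eta)\ =\ \sum_j\lambda_j\xi_j\eta_j,\qquad \xi,\eta\in W,
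\end{equation}
which descends to the $n$-dimensional space $W/\C\one$. Kernels and
coranks of $h_\lambda$ refer to this quotient. The determinant
$H(\lambda)$ is a form of degree $n$ on $K$, Forsg{\aa}rd's
{\it cuspidal form} \cite{for}. By Katz's dimension formula
\cite[\S1.5]{gkz} the generic corank of $h_\lambda$ is the dual defect
of $X_A$, so $H\ne0$.

\begin{definition}
The configuration $A$ is {\it tame} if $H$ has no linear factor and
$h_\lambda$ has corank one at a general point of each component of
$\{H=0\}$.
\end{definition}

Symmetric matrices of corank two have codimension three; tameness only
excludes codimension one. If a subconfiguration of the same dimension is
tame then so is $A$, because a hypersurface through the origin meets
every subspace of $K$ in codimension at most one. For $n\ge2$, a
configuration lying on no affine quadric is tame, since all symmetric
forms occur in (\ref{hess}). A Cayley configuration with $r\ge2$ is tame
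if no $A_i$ lies on a quadric. Its Hessians are then all the matrices
$\left(\begin{smallmatrix}0&J\\ J^T&S\end{smallmatrix}\right)$ with
$r\times r$ blocks and $S$ symmetric. Our main result is the following.

\begin{theorem}\label{main}
A tame configuration is gkz-rational if and only if it is affinely
isomorphic to an essential Cayley configuration.
\end{theorem}

A version without the tameness assumption is Theorem \ref{split}. It
splits off from any gkz-rational configuration all the nonlinear factors
of $H$ of corank one.

If we ask only for a pole, a second family appears. The {\it edge
configuration} of a graph, with loops allowed, consists of the vectors
$e_i+e_j$ for its edges $ij$. Its discriminant divides the determinant
of a generic symmetric matrix supported on the graph.

\begin{theorem}\label{second}
Suppose that $H$ is irreducible. Then $A$ is gkz-polar if and only if it
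is affinely isomorphic to the edge configuration of a connected
non-bipartite graph. In that case some algebraic $A$-hypergeometric
function has a pole along $D_A=0$, but no rational one does.
\end{theorem}

In Section 2 we show that a pole forces a stationary phase expansion to
terminate. In Section 3 we deduce that a general singular point of
corank one lies on a line or a conic of singular points. Lines lead to
resultants in Section 4, and conics lead to graphs in Section 5. The
idea that terminating expansions single out quadrics is known from the
theory of polynomially integrable bodies \cite{kmy} and from the work of
Kontsevich and Odesskii \cite{ko}.

These results fall short of a complete classification. Example
\ref{gessel} shows that the geometry used here really changes when
tameness fails.

\section{Poles and stationary phase}

After row operations we may write $a_j=(1,\alpha_j)$ with
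$\alpha_j\in\Z^n$ and $\alpha_1=0$, and $\beta=(\beta_0,\beta')$. Set
$$f_x(u)\ =\ \sum_j x_j\,e^{\langle\alpha_j,u\rangle},\qquad u\in\C^n .$$
We identify $u$ with the vector $(\langle\alpha_j,u\rangle)_j\in W$.
Then $K$ consists of the $\lambda$ for which $f_\lambda$ has a singular
zero at $u=0$, and $h_\lambda$ is the Hessian there. The torus
translates of $K$ are dense in $\nabla=\{D_A=0\}$.

Let $\varphi$ be a holomorphic function with a nondegenerate critical
point $p$, and let $\psi$ be holomorphic near $p$. We write the formal
stationary phase expansion \cite{agv} as
$$\int e^{-z\varphi}\,\psi\,du\ \approx\
(2\pi/z)^{n/2}\,e^{-z\varphi(p)}\sum_{k\ge0}I_k(\varphi,\psi)\,z^{-k}.$$
Here $I_0=\psi(p)\det\varphi''(p)^{-1/2}$. Each
$I_k\det\varphi''(p)^{1/2}$ is a polynomial in $1/\det\varphi''(p)$ and
finitely many Taylor coefficients of $\varphi$ and $\psi$. The expansion
is compatible with changes of variables, integration by parts, iterated
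integration, and derivatives with respect to parameters.

\begin{definition}
We call $A$ {\it terminating} if there are $\gamma\in\C^n$ and $k_0$
such that $I_k(f_x,e^{\langle\gamma,u\rangle})=0$ for all $k>k_0$, at
every nondegenerate critical point of every $f_x$.
\end{definition}

It suffices to check this at $u=0$ for $x$ in a nonempty open subset of
$K$. Indeed, $I_k\sqrt H$ is rational on $K$, and a translation of $u$
together with a change of $x_1$ reduces any critical point to this case.

\begin{prop}\label{terminate}
A gkz-polar configuration is terminating. If $A$ is gkz-rational then,
in addition, $H$ is the square of a polynomial.
\end{prop}

\begin{proof}
Let $\Phi$ be a solution with a pole. Using the torus action we may work
near a general point of $K$. There $f_x$ has a nondegenerate critical
point $u(x')$ near $0$, where $x'=(x_2,\dots,x_s)$. Its critical value
has the form $v=x_1+v_0(x')$, and $\nabla=\{v=0\}$ locally. Write
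$$\Phi\ =\ \sum_{k=0}^{k_0}k!\,\phi_k(x')\,v^{-k-1}+\hbox{holomorphic},
\qquad \phi_{k_0}\ne0 .$$
The substitution $k!\,v^{-k-1}\mapsto z^ke^{-zv}$ on polar parts
commutes with each $\partial_j$ and with multiplication by functions of
$x'$. Hence $\Psi=e^{-zv}\sum_k\phi_kz^k$ is killed by the toric
operators and by the last $n$ Euler operators, which do not involve
$x_1$. With $\gamma=-\beta'$, the same operators kill
$$\Psi_0\ =\ e^{-zv}\sum_{k\ge0}I_k(f_x,e^{\langle\gamma,u\rangle})\,z^{-k}.$$

We claim that these equations determine, up to a constant, the leading
coefficient $\phi(x')$ of any solution
$e^{-zv}(\phi z^k+\hbox{lower powers of }z)$. For a toric operator
$P(\partial)$ we have $P(dv)=0$, and the next power of $z$ prescribes
the derivative of $\log\phi$ along the gradient of $P$ at the point
$dv=(e^{\langle\alpha_j,u(x')\rangle})_j$. Translate so that $u(x')=0$.
Then these gradients span $K$, and $x\in\lambda+\C e_1$ with
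$\lambda\in K$. The Euler equations prescribe the derivatives along
$\lambda\eta$ for $\eta\in W$ with $\eta_1=0$, and $\partial_1\phi=0$.
Since $h_\lambda$ is nondegenerate, all these directions span $\C^s$.
This proves the claim.

Subtracting leading terms repeatedly gives $\Psi=C(z)\Psi_0$ with
$C\in\C((z^{-1}))$. Both $\Psi$ and $\Psi_0$ are eigenvectors of
$\sum x_j\partial_j-z\partial_z$, so $C$ is a monomial. Therefore
$I_k=0$ for $k>k_0$, and $\phi_{k_0}$ is a constant multiple of $I_0$.

If $\Phi$ is rational then $\phi_{k_0}$ is a rational function on
$\nabla$: up to a constant it is the restriction of
$\Phi\cdot(D_A/\partial_1D_A)^{k_0+1}$. On $K$ we have $I_0=H^{-1/2}$.
Thus $\sqrt H$ is rational, and so it is a polynomial.
\end{proof}

\section{Lines and conics}

We begin with the case of one variable.

\begin{lemma}\label{conic}
Let $(X(t),Y(t))$ be a germ of an irreducible plane algebraic curve $C$
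which is not a line, with $X'\ne0$. Let $\psi(t)$ be holomorphic and
nonzero. Suppose that $I_k(Y+\theta X,\psi)=0$ for all $k>k_0$, all
$\theta\in\C$, and all nondegenerate critical points in the domain of
the germ. Then $C$ is a conic.
\end{lemma}

\begin{proof}
Let $p$ be a general point of the germ and $\ell_0$ an equation of its
tangent line. An affine function $\ell$ close to $\ell_0$ restricts to
$w^2-\varepsilon$ in a suitable local coordinate $w$ on $C$. The
coefficient of $w^{2k}$ in $\psi\,dt/dw$ is a nonzero multiple of
$I_k(\ell,\psi)$, so it vanishes for $k>k_0$. Put $\sigma=k_0+3/2$.
Expanding in $\varepsilon$ gives $\oint\ell^{-\sigma}\psi\,dt=0$ on a
small circle around $p$. Differentiate this identity with respect to the
three coefficients of $\ell$, and then set $\ell=\ell_0$. We find
\begin{equation}\label{res}
{\rm Res}_p\bigl(R\,\ell_0^{-\sigma}\psi\,dt\bigr)\ =\ 0
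\end{equation}
for every polynomial $R$ in $1/\ell_0$, $X/\ell_0$, $Y/\ell_0$. These
are the regular functions on the complement of $\{\ell_0=0\}$ in the
projective closure of $C$. They include all regular functions on the
normalization of that affine curve which vanish on its conductor.

If $\deg C\ge3$ then $\ell_0$ has a zero $p'\ne p$ on the normalization
of the projective curve. Allowing a pole of high order at $p'$, the
Riemann--Roch theorem provides such an $R$ with a zero of order exactly
$2\sigma-1$ at $p$. This contradicts (\ref{res}).
\end{proof}

For the rest of this section $A$ is terminating. Let $\lambda\in K$ be a
point of corank one. Choose coordinates $(t,w)\in\C\times\C^{n-1}$ at
$u=0$ in which the Hessian of $f_\lambda$ with respect to $w$ is
nondegenerate. For $(t,x)$ near $(0,\lambda)$, let $g(t,x)$ be the
critical value of $w\mapsto f_x(t,w)$. Integrating out $w$ produces an
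amplitude $\sum_j\psi_j(t,x)z^{-j}$ with holomorphic coefficients and
$\psi_0(0,\lambda)\ne0$. At each nondegenerate critical point of
$g(\cdot,x)$ we then have
\begin{equation}\label{fubini}
\sum_{j=0}^kI_{k-j}(g,\psi_j)\ =\ 0\qquad\hbox{for }k>k_0 .
\end{equation}

\begin{lemma}\label{limit}
Let $\rho\ge0$ and $\nu\ge1$ be integers. Suppose that for each
$\theta\in\C$ there is a holomorphic path $x(\tau)$ with $x(0)=\lambda$
and
$$g(\tau^\rho t,x(\tau))\ =\ {\rm const}(\tau)
+\tau^\nu\bigl(Y(t)+\theta X(t)\bigr)+O(\tau^{\nu+1}),$$
where $(X,Y)$ is a germ of an algebraic curve and $X'\ne0$. Then this
curve is a line or a conic.
\end{lemma}

\begin{proof}
A nondegenerate critical point of $Y+\theta X$ deforms to one of the
rescaled function. There the $j$-th term of (\ref{fubini}) is
$O(\tau^{\rho-\nu(k-j+1/2)})$. Multiply by $\tau^{\nu(k+1/2)-\rho}$ and
let $\tau\to0$. We obtain $I_k(Y+\theta X,\psi)=0$, where
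$\psi=\psi_0(t,\lambda)$ if $\rho=0$ and $\psi=\psi_0(0,\lambda)$
otherwise. Lemma \ref{conic} applies.
\end{proof}

\begin{prop}\label{curve}
Let $F$ be a component of $\{H=0\}$ of generic corank one, let $\lambda$
be a general point of $F$, and let $\xi$ span the kernel of $h_\lambda$.
Then $f_\lambda$ has a smooth curve of singular zeros through $u=0$,
tangent to $\xi$. Its image in $X_A$ is a germ of a conic if $H$
vanishes to order one on $F$, and of a line otherwise. In the latter
case $\C[\xi]\subset W$.
\end{prop}

\begin{proof}
Suppose that $g(t,\lambda)=ct^j+\cdots$ with $c\ne0$. Then $j\ge3$.
Choose $\mu'\in\C^s$ such that $f_{\mu'}$ has nonzero derivative along
$\xi$ at $0$. The path $x=\lambda+\tau^{j-1}\theta\mu'$ satisfies Lemma
\ref{limit} with $\rho=1$, $\nu=j$, $Y=ct^j$ and $X$ a nonzero multiple
of $t$. That curve has degree $j$, a contradiction. So
$g(\cdot,\lambda)=0$, and the critical points in $w$ form a curve $u(t)$
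of singular zeros. Its image $\Gamma$ in $X_A$ is algebraic.

The same holds at all nearby points of $F$. The derivative of $g$ in a
direction $\mu\in\C^s$ is $f_\mu(u(t))$. Hence $f_\mu$ vanishes on the
curve for $\mu\in T_\lambda F$. It also vanishes there for
$\mu\in\lambda W$, since these $f_\mu$ are spanned by $f_\lambda$ and
its first derivatives. Now $\lambda\eta\in K$ only for
$\eta\in\langle\one,\xi\rangle$. Therefore
\begin{equation}\label{count}
\dim(T_\lambda F+\lambda W)\ge s-3
\qquad\hbox{and}\qquad
\dim(K+\lambda W)\ge s-2 .
\end{equation}
By the first inequality, $\Gamma$ lies in a projective plane.

Assume that $\Gamma$ is not a line. Take affine coordinates
$X=f_{\mu'}$ and $Y=f_{\mu''}$ on its plane. Lemma \ref{limit}, applied
to $x=\lambda+\tau(\mu''+\theta\mu')$, shows that $\Gamma$ is a conic.
By the second inequality in (\ref{count}), some $f_\mu$ with $\mu\in K$
is nonzero on $\Gamma$. It vanishes to order exactly two at $t=0$, so
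$h_\mu(\xi,\xi)\ne0$. This says that $dH(\mu)\ne0$, and $H$ has order
one on $F$.

If $\Gamma$ is a line, normalize $\xi_1=0$ and parametrize it as
$\one+t\xi$. Then $\log(\one+t\xi)\in W$ for small $t$, so every power
of $\xi$ lies in $W$. In particular $h_\mu(\xi,\xi)=0$ for all
$\mu\in K$, and $H$ has order at least two on $F$.
\end{proof}

\section{Cayley partitions}

In this section we prove Theorem \ref{main}. A partition
$A=A_1\sqcup\dots\sqcup A_N$ is a {\it Cayley partition} if the
indicator vectors $\one_i$ of its parts lie in $W$. Let $U$ be their
span. Let $Z_i$ be the space of vectors in $W$ supported on $A_i$, and put
$$Z=Z_1\oplus\dots\oplus Z_N,\qquad c=\dim W-\dim Z .$$
Thus $Z$ is the largest subspace of $W$ stable under multiplication by
$U$. The sum is orthogonal for every $h_\lambda$, and $U$ is orthogonal
to $Z$. Let $h^i_\lambda$ be the induced form on $Z_i/\C\one_i$, let
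$H_i$ be its determinant, and let $\delta_i$ be its corank for general
$\lambda\in K$.

For such $\lambda$, the orthogonal $Z^\perp\subset W$ has dimension
$c+1$, while $Z\cap Z^\perp$ has dimension $N+\sum\delta_i$. Hence
\begin{equation}\label{tight}
c\ \ge\ N-1+\sum_i\delta_i .
\end{equation}
We call the partition {\it tight} if equality holds, that is, if
$Z^\perp\subset Z$. The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $A$ be terminating. Let $F$ be a component of $\{H=0\}$ which is not
a hyperplane, has generic corank one, and on which $H$ has order at
least two. Then that order is exactly two. For general $\lambda\in F$,
the level sets of a kernel vector $\xi$ form a tight Cayley partition.
\end{lemma}

\begin{proof}
By Proposition \ref{curve} the level sets form a Cayley partition, with
$U=\C[\xi]$. It is the same partition on a dense open subset of $F$. Fix
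$\lambda$ there, write $h=h_\lambda$, and let $E\subset W$ be the
$h$-orthogonal of $U$. As the radical of $h$ on $W$ is
$\langle\one,\xi\rangle\subset U$, we have $\dim E=d-N+2$, and $h$ is
nondegenerate on $E/U$.

\smallskip
{\it Step 1: a Hankel matrix.}
Differentiate the identity $h_\lambda(\xi(\lambda),\eta)=0$ along $F$.
Since $\xi(\lambda)$ stays in $U$, we get
\begin{equation}\label{tangent}
h_{\mu'}(\xi,\eta)=0\qquad\hbox{for }\mu'\in T_\lambda F,\ \eta\in E .
\end{equation}
Fix $\mu\in K$ transversal to $F$ and put $b(\eta)=h_\mu(\xi,\eta)$. The
linear form $b$ vanishes on $Z$. If $\eta\in E$ and $b(\eta)=0$ then
$\xi\eta$ annihilates $K$. So $\xi\eta\in W$, and then $\xi\eta\in E$.
Note that $b\ne0$ on $E$. Otherwise $E=Z$ and $c=N-2$, against
(\ref{tight}).

Define a self-adjoint operator $M$ and a vector $y$ on $E/U$ by
$$h(M\eta,\eta')=\sum_j\lambda_j\xi_j\eta_j\eta'_j,\qquad h(y,\eta)=b(\eta).$$
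On $y^\perp$ the operator $M$ is multiplication by $\xi$. So the largest
$M$-stable subspace of $y^\perp$ is $Z/U$. In other words, $Z/U$ is the
orthogonal of the span of $y,My,M^2y,\dots$. That span has dimension
$\dim E-\dim Z=c-N+2$, and its radical is the radical of $Z/U$. Writing
$\kappa_i$ for the corank of $h^i_\lambda$, we conclude that
\begin{equation}\label{hankel}
{\rm rank}\,\bigl(h(M^{k+l}y,y)\bigr)_{k,l\ge0}
\ =\ c-N+2-\sum_i\kappa_i .
\end{equation}

\smallskip
{\it Step 2: $\kappa_i=\delta_i$ for all $i$.}
Suppose that $\kappa_i>\delta_i$. Then $F$ is a component of the locus
where the corank of $h^i$ jumps, and that locus is defined in terms of
the coordinates indexed by $A_i$. Hence $T_\lambda F$ is cut out in $K$
by a vector $\chi\notin W$ supported on $A_i$.

Let $\eta\in E$. By (\ref{tangent}), $\xi\eta-a\chi\in W$ for some
scalar $a$. This vector is $h$-orthogonal to $\one$ and to each $\one_j$
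with $j\ne i$, so it lies in $E$. Thus $\widehat E=E\oplus\C\chi$ is
stable under $\xi$, and it is the direct sum of its pieces
$\widehat E_j$ supported on the parts. If $\widehat E_j\subset E$ for
all $j\ne i$ then $E$ is stable under $\xi$, which contradicts $b\ne0$.
So, for some $j\ne i$, a vector supported on $A_j$ is congruent to
$\chi$ modulo $W$.

We have found a nonzero linear form $L$ on $K$ which can be written in
the coordinates of $A_i$ alone, and also in those of $A_j$ alone. Take
any general $\lambda'\in F$, with kernel vector $\xi'$. Then
$\xi'\lambda'\in K$, and
$$\xi'(A_i)\,L(\lambda')\ =\ L(\xi'\lambda')\ =\ \xi'(A_j)\,L(\lambda').$$
The two values of $\xi'$ differ, so $L$ vanishes on $F$. But $F$ is not
a hyperplane. This proves Step 2. By (\ref{tight}), the rank in
(\ref{hankel}) is now at least one, and it equals one exactly when the
partition is tight.

\smallskip
{\it Step 3: the rank is one.}
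Normalize $\xi_1=0$ and use the coordinates $u=\log(\one+t\xi)+w$, with
$w$ in a fixed complement of $\xi$. Along the line $w=0$, the Hessian of
$f_\lambda$ is $h_{\lambda(\one+t\xi)}$, the function $f_\mu$ vanishes,
and its differential is $t\,b$. To second order in $\tau$, the critical
value of $f_{\lambda+\tau\mu}$ with respect to $w$ is therefore
$-\frac12\tau^2\,t\,b(\eta_t)$, where
$$h_{\lambda(\one+t\xi)}(\eta_t,\cdot)\ =\ t\,b .$$
This equation holds on all of $W$, because both sides kill $\one$ and
the tangent vector $\xi/(\one+t\xi)\in U$. Pairing it with $U$ shows
that $\eta_t\in E$. Pairing it with $E$ gives
$\eta_t=t(1+tM)^{-1}y$ modulo $U$.

Choose $\mu'\in\C^s$ so that $f_{\mu'}$ restricts to $t$ on the line.
Then
\begin{equation}\label{secondorder}
g(t,\lambda+\tau\mu+\tau^2\theta\mu')
\ =\ \tau^2\bigl(\theta t-\tfrac12t^2R(t)\bigr)+O(\tau^3),
\end{equation}
where $R(t)=\sum_k(-t)^kh(M^ky,y)$. This is a rational function, and it
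is nonzero by Step 2. By Lemma \ref{limit}, the graph of $t^2R(t)$ is a
conic. The graph of a reduced fraction $P/Q$ has degree
$\max(\deg P,\deg Q+1)$. Hence $R=a/(1+a't)$ with $a\ne0$, and the
Hankel matrix (\ref{hankel}) has rank one. Finally, $H(\lambda+\tau\mu)$
is a unit times $\partial_t^2g(0,\lambda+\tau\mu)$, which has order two
in $\tau$ by (\ref{secondorder}).
\end{proof}

We also need the theorem of Furukawa and Ito \cite[Corollary~1.5]{fi};
see \cite{sel} for a combinatorial proof. In our notation it states
that, for an arbitrary configuration, the generic corank of (\ref{hess})
is the maximum of $N-1-c$ over all Cayley partitions. Repeated columns
affect neither number. The restriction of $K$ to $A_i$ is the
annihilator of $Z_i$. So the theorem computes $\delta_i$ when it is
applied to the configuration with row span $Z_i$.

\begin{theorem}\label{split}
Every gkz-rational configuration has a Cayley partition with $c=N-1$ for
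which, up to a constant,
\begin{equation}\label{factor}
H\ =\ (\det J)^2\,H_1\cdots H_N .
\end{equation}
Here $J$ is the matrix of $h_\lambda$ on $U/\C\one\times W/Z$. Each
component of $\{H_1\cdots H_N=0\}$ is a hyperplane, or else $h_\lambda$
has corank at least two on it.
\end{theorem}

\begin{proof}
By Proposition \ref{terminate}, $A$ is terminating and $H$ is a square.
The partition with one part is tight. Choose a tight partition with as
many parts as possible.

If some $\delta_i>0$, the theorem of Furukawa and Ito splits $A_i$ into
$N'\ge2$ parts and raises $c$ by $N'-1-\delta_i$. In view of
(\ref{tight}), the new partition is tight. So all $\delta_i$ vanish,
$c=N-1$, and $Z^\perp=U$ for general $\lambda\in K$. In a basis adapted
to $U\subset Z\subset W$, the matrix of $h_\lambda$ is
\begin{equation}\label{block}
\begin{pmatrix}0&0&J\\0&\bigoplus_ih^i_\lambda&*\\J^T&*&*\end{pmatrix}.
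\end{equation}
This gives (\ref{factor}).

Suppose that some $H_i$ vanishes on a component $F$ of corank one which
is not a hyperplane. Lemma \ref{key} applies to $F$. Since $H$ has order
two there, $\det J$ does not vanish on $F$. By (\ref{block}), a general
kernel vector $\xi$ lies in $U+Z_i$ but not in $U$. So $\xi$ is constant
on each $A_j$ with $j\ne i$, and it is not constant on $A_i$.

The level sets of $\xi$ form a tight Cayley partition; let $Z_\xi$ be
its space $Z$. The intersection of a level set with $A_i$ arises from it
by removing whole parts $A_j$. Hence the common refinement of the two
partitions is a Cayley partition, its space is $Z'=Z\cap Z_\xi$, and
$U\subset Z'$. For general $\lambda\in K$ we have
$Z_\xi^\perp\subset Z_\xi$ and $Z_\xi^\perp\subset U^\perp=Z$. Therefore
$$Z'^\perp\ =\ U+Z_\xi^\perp\ \subset\ Z'.$$
The refinement is tight and has more parts, a contradiction.
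\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The if direction is \cite[Theorem~1.5]{cds}. Let $A$ be tame and
gkz-rational. Then each $H_i$ in Theorem \ref{split} is constant. Its
degree is $\dim Z_i-1$, so $Z=U$ and $d=N+c=2N-1$. Thus $A$ is the
Cayley configuration of $r+1=N$ sets in dimension $r$, and $\det J\ne0$.

The vector $h_\lambda(\one_i,\cdot)\in(W/U)^*$ lies in the direction
space of the affine span of $A_i$. These $r+1$ vectors sum to zero, so
$\det J\ne0$ means that any $r$ of them are independent for general
$\lambda$. Hence $A$ is essential.
\end{proof}

\section{Quadrics}

We now turn to the conics of Proposition \ref{curve}. At the end of the
section we discuss what remains open.

\begin{proof}[Proof of Theorem \ref{second}]
Let $A$ be gkz-polar. Since $H$ is irreducible, a general point
$\lambda$ of $\{H=0\}$ is a simple zero, and so it has corank one. By
Propositions \ref{terminate} and \ref{curve}, the singular curve of
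$f_\lambda$ is a conic in $X_A$. Parametrize it by nonzero binary
quadrics $(q_1:\dots:q_s)$. Let $p_1,\dots,p_N$ be all their zeros and put
$$\ell_i\ =\ ({\rm ord}_{p_i}q_1,\dots,{\rm ord}_{p_i}q_s)\ \in\ \{0,1,2\}^s .$$
Then $\sum\ell_i=2\cdot\one$. The vector of logarithmic derivatives of
the $q_j$ takes values in $W$. Its residues show that $\ell_i\in W$, and
its partial fraction expansion shows that the tangent vector $\xi$ lies
in the span $V$ of the $\ell_i$.

There are finitely many possibilities for the $\ell_i$. So one fixed $V$
contains the kernel of $h_\lambda$ on a dense subset of $\{H=0\}$. Let
$y$ be a linear form on $W/\C\one$ which vanishes on $V$. At a point of
corank one, the adjugate of $h_\lambda$ is a multiple of
$\xi\otimes\xi$. Hence ${\rm adj}(h_\lambda)\,y$ vanishes on $\{H=0\}$.
Its entries have degree $n-1$, so it is identically zero, and $y=0$.

Therefore $V=W$. The matrix with rows $\ell_i$ is the incidence matrix
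of a graph, and it has the same row span as $A$. The graph is connected,
for otherwise the indicator of a component would lie in the kernel of
every $h_\lambda$. If it were bipartite then $n=N-2$, and the rows on the
larger side would span an isotropic subspace of $W/\C\one$ of dimension
at least $n/2$. Then $H$ would be zero or a square.

Conversely, let $A$ be the edge configuration of a connected
non-bipartite graph on $d$ vertices. Write
$\sum x_{ij}y_iy_j=y^TQy$, and let $Q'$ be $Q$ without its first row and
column. First let all the entries of $Q$ vary. For $Q$ positive definite,
\begin{equation}\label{gauss}
\int_{\R^d}|y_1|\,e^{-y^TQy}\,dy\ =\ \pi^{(d-1)/2}\,
\frac{\sqrt{\det Q'}}{\det Q}.
\end{equation}
Differentiating under the integral and rescaling $y$ shows that the
right side is hypergeometric for the configuration of all $e_i+e_j$.

At a general point of $\nabla$ the matrix $Q$ has corank one, because
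$H\ne0$, and its kernel vector has no zero coordinate. So no entry of
the adjugate of $Q$ vanishes there. In particular $\det Q'\ne0$, and
$\det Q$ has a simple zero when restricted to the matrices supported on
the graph. The restriction of (\ref{gauss}) is thus an algebraic
$A$-hypergeometric function with a pole along $\nabla$. No rational
solution has such a pole, since $H$ is not a square.
\end{proof}

A lattice polytope $P$ of dimension $n\ge2$ is {\it thin} if its local
$h^*$-polynomial vanishes \cite{bkn}. Equivalently, the lowest weight
part $W_{n-1}H^{n-1}$ of a general hypersurface in $(\C^*)^n$ with
Newton polytope $P$ is zero. The next corollary places the exceptional
triangle $2\Delta_2$ of Batyrev and Nill \cite{bn} in a series that
extends to all even dimensions.

\begin{corollary}
Let $n\ge2$ and let $H$ be irreducible. Then $P={\rm conv}(A)$ is thin,
in the lattice generated by $A$, if and only if $A$ is the edge
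configuration of a connected non-bipartite graph with an odd number of
vertices.
\end{corollary}

\begin{proof}
Suppose that $P$ is thin, and let $\gamma$ be an interior lattice point
of some $kP$. The residue of $e^{\langle\gamma,u\rangle}f_x^{-k}du$ lies
in $W_{n-1}$ by \cite[Theorem~8.2]{bat}, so its integral over the
vanishing cycle is zero. Up to a constant, this integral is the
$(k-1)$-st derivative in $x_1$ of
$$\sum_{j\ge0}\frac{I_j(f_x,e^{\langle\gamma,u\rangle})}{\Gamma(n/2+j)}\,
(-v)^{n/2-1+j},$$
where $v$ is the critical value; see \cite{agv}. As $I_0\ne0$, it
follows that $n$ is even and that $A$ is terminating. The first half of
the previous proof used nothing more.

Conversely, take such a graph with $n+1$ vertices, where $n$ is even. An
interior lattice point of $kP$ has $n+1$ positive integer coordinates
with sum $2k$, so $k>n/2$. Then $P$ has degree at most $n/2$, and such
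polytopes are thin \cite{bkn}.
\end{proof}

Components of corank two can carry surfaces of singular points which
come from neither of our two constructions.

\begin{example}\label{gessel}
Let $K\subset\C^{11}$ be parametrized by the linear forms
$$2z_i\quad(1\le i\le4),\qquad -z_i-z_j\quad(i<j),\qquad z_1+z_2+z_3+z_4 .$$
Here $n=6$. After a change of variables these are the arguments in
Gessel's four-parameter integral factorial ratio; see \cite{sou}. Let
$\sigma_k$ denote the elementary symmetric functions of $z$. The identity
$$\prod_{j\ne i}(z_i+z_j)\ =\ z_i^2\,\sigma_1+\sigma_3$$
shows that the torus invariants $z_i^2\sigma_1/\prod_{j\ne i}(z_i+z_j)$
determine the ratios of the $z_i^2$ at a general point, and that they
are constant on the Cayley cubic $\sigma_3=0$. Hence $H\ne0$, the corank
on the cubic is at least two, and $H$ is a multiple of $\sigma_3^2$. So
$H$ is a square. But no two of the eleven forms are opposite, so each
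part of a Cayley partition has at least three elements. There is no
partition into four parts, and $A$ is not an essential Cayley
configuration.
\end{example}

For this reason we do not expect that tameness can simply be dropped
from Theorem \ref{main}. The block form of the Hessian suggests a
replacement. For an essential Cayley configuration, $h_\lambda$ is
hyperbolic over the function field $\C(K)$. Proposition \ref{terminate}
shows that rationality forces the first two Witt invariants to vanish,
namely the parity of the dimension and the discriminant. Is every
gkz-rational configuration with hyperbolic Hessian an essential Cayley
configuration? By Theorem \ref{split}, what remains to be understood are
the linear factors of $H$ and those of corank at least two.

\end{document}
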